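\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}

\title{Mathieu moonshine and four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Mathieu moonshine functions of $M_{23}$, including those which involve cusp forms, give the equivariant elliptic genus of an action of $M_{23}$ on a closed oriented $4$-manifold. No such action exists for $M_{24}$. We determine the subgroups of $M_{23}$ for which one can use a spin action on a stabilized K3 surface. These include $M_{22}$, $M_{11}$ and $23{:}11$, and for them we obtain the full Jacobi forms of Mathieu moonshine from the index of a Dirac operator. For cyclic groups of odd prime order, we show that a weight two quasimodular trace function has a multiple of this geometric kind exactly when the newforms occurring in it have nonzero central $L$-values.
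\end{abstract}
\maketitle

\section{Introduction}

Monstrous moonshine began with coincidences between coefficients of modular functions and character values of the monster \cite{CN}. It was explained by finding an object on which the monster acts \cite{FLM,Bor}. Mathieu moonshine began with a similar coincidence: Eguchi, Ooguri and Tachikawa \cite{EOT} found character degrees of $M_{24}$ in the elliptic genus of a K3 surface. The papers \cite{Cheng,EH,GHV1,GHV2} attached to each $g\in M_{24}$ a weak Jacobi form
\begin{equation}\label{Zg}
Z_g(\tau,z)=\frac{\chi(g)}{12}\phi_{0,1}(\tau,z)+T_g(\tau)\phi_{-2,1}(\tau,z),
\end{equation}
where $\chi$ is the permutation character of degree $24$ and $T_g$ is an explicit modular form of weight two. Gannon \cite{Gannon} proved that the $Z_g$ are the trace functions of a virtual $M_{24}$-module.

Beneish \cite{Ben} recast this in terms of the quasimodular forms $Q_g=-\frac{\chi(g)}{12}E_2-T_g$. For $g\in M_{23}$ of order $N$ they take the shape
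\begin{equation}\label{Qg}
Q_g=-2E_{2,N}+C_N,\qquad E_{2,N}(\tau):=\frac1{i(N)\varphi(N)}\sum_{M\mid N}\mu(N/M)M^2E_2(M\tau).
\end{equation}
Here $i(N)=24/\chi(g)$ is the index of $\Gamma_0(N)$, and $C_N$ is a cusp form which is nonzero for $N=11,14,15,23$. She obtained similar modules for all cyclic groups of prime order, constructed versions of them without cusp forms, and asked for constructions that retain the cusp forms.

The observation of \cite{EOT} concerns the elliptic genus of a $4$-manifold, so the most direct explanation would be an action on that manifold. However, by Mukai's theorem \cite{Mukai}, the finite groups acting symplectically on K3 surfaces are the subgroups of $M_{23}$ with at least five orbits on the $24$ points. For these the equivariant elliptic genus is $Z_g$ (see \cite{CH}). But they have order at most $960$ and their elements have order at most $8$, so no cusp form appears.

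Several works go beyond Mukai's groups. Duncan and Mack-Crane \cite{DMC} recover many of the $Z_g$ from a vertex superalgebra. Beneish \cite{Ben2} builds on this to construct modules for subgroups such as $M_{11}$ and $M_{22}{:}2$, by a method that excludes elements of order $23$. H\"ohn and Mason \cite{HM} relate automorphisms of hyperk\"ahler manifolds of real dimension eight to the second quantization of the $Z_g$. Recently Pavlovic and Zwegers \cite{PZ} expressed the moonshine functions of elements of order less than $10$ through values of an Appell--Lerch sum at torsion points. For the orders $11,14,15,23$ their expression omits precisely the cusp form.

We show that the cusp forms do come from $4$-manifolds, once smooth actions are allowed. Manifolds and actions will be smooth and oriented, and manifolds need not be connected. For a closed $4$-manifold $X$ with complexified tangent bundle $T$ and an action of a finite group, the equivariant elliptic genus is the twisted signature
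\[
\sign_g(q,\mathcal LX):=\sign_g\Big(X,\ \bigotimes_{n\ge1}\mathrm{Sym}_{q^n}T\otimes\Lambda_{q^n}T\Big)
\]
(see \cite{Witten,HS}). For a symplectic automorphism of a K3 surface it equals $-Z_g(\tau,\frac12)$, a function which determines $T_g$ and $Q_g$. We say that an action of $G\le M_{24}$ on $X$ \emph{realizes Mathieu moonshine} if
\[
\sign_g(q,\mathcal LX)=-Z_g(\tau,\tfrac12)\qquad\text{for all }g\in G.
\]

\begin{theorem}\label{thm1}
There is an action of $M_{23}$ on a closed $4$-manifold which realizes Mathieu moonshine. The manifold is necessarily disconnected. No action of $M_{24}$ on a closed $4$-manifold realizes Mathieu moonshine.
\end{theorem}

For many subgroups we can stay much closer to K3, and also recover the variable $z$. A \emph{spin action} is an action on a spin manifold together with a lift to an action on its principal spin bundle. Let $D$ be the Dirac operator and $S=S^+\oplus S^-$ the spinor bundle. Put $y=e^{2\pi iz}$, $\widetilde T=T-\C^4$, $\widetilde S=S-\C^4$, and
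\begin{equation}\label{ZX}
Z_g(X):=\phi_{-2,1}\cdot\ind_g\Big(D\otimes\bigotimes_{n\ge1}\mathrm{Sym}_{q^n}\widetilde T\otimes\Lambda_{-yq^{n-1}}\widetilde S\otimes\Lambda_{-y^{-1}q^n}\widetilde S\Big).
\end{equation}
This is Witten's twisted elliptic genus \cite{Witten} for the bundle $S$. On a K3 surface we have $S=T^{1,0}\oplus\C^2$, and \eqref{ZX} is the usual two-variable elliptic genus. Our second result is a stable counterpart of Mukai's theorem. We write $D_{10}$ for the dihedral group of order $10$.

\begin{theorem}\label{thm2}
For a subgroup $G$ of $M_{23}$ the following are equivalent.
\begin{enumerate}
\item For some $n$, there is a spin action of $G$ on $X=K3\,\#\,n(S^2\times S^2)$ which realizes Mathieu moonshine.
\item $G$ has no subgroup isomorphic to $\Z/14$ or $\Z/3\times D_{10}$.
\end{enumerate}
In this case the action can be chosen so that $Z_g(X)=Z_g$ for all $g\in G$.
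\end{theorem}

The theorem applies to the maximal subgroups $M_{22}$, $M_{11}$ and $23{:}11$ of $M_{23}$. For each of them, the module with trace functions $Z_g$ is therefore an equivariant index on a stabilized K3 surface. The module of \cite{Ben} is obtained from it through the expansion
\[
Z_g=\chi(g)-Q_g\cdot(y-2+y^{-1})+O\big((y-1)^4\big).
\]

The proofs do not use Gannon's theorem. They rest on identities which write the four functions with cusp forms as integral sums of fixed point contributions. For example, an element of order $23$ needs just eleven fixed points, with rotation numbers $(t,-5t)$ for $1\le t\le11$. Bordism theory, an induction theorem and surgery then turn these local data into manifolds.

For cyclic groups of arbitrary odd prime order, the existence of such a manifold is an arithmetic question.

\begin{theorem}\label{thm3}
Let $N$ be an odd prime and let $C\in S_2(\Gamma_0(N))$ have rational coefficients. Put $Q=-2E_{2,N}+C$, and define $Z$ by \eqref{Zg} with $\chi=24/(N+1)$ and $T=-\frac{\chi}{12}E_2-Q$. The following are equivalent.
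\begin{enumerate}
\item For some $k\ge1$, the group $\Z/N=\langle g\rangle$ acts on a closed $4$-manifold $X$ with $\sign_g(q,\mathcal LX)=-kZ(\tau,\frac12)$.
\item For some $k\ge1$ and $n$, there is such an action on $X=kK3\,\#\,n(S^2\times S^2)$ which is spin and satisfies $Z_g(X)=kZ$.
\item $C$ is a linear combination of newforms $f$ with $L(f,1)\ne0$.
\end{enumerate}
\end{theorem}

The link between products of weight one Eisenstein series and nonvanishing of $L$-values is due to Borisov and Gunnells \cite{BG}. The proof of Theorem \ref{thm3} adapts their idea to the products that occur here.

In Section \ref{sec2} we prove the modular identities. Section \ref{sec3} collects the topological and group-theoretic tools. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec4}, and Theorem \ref{thm3} in Section \ref{sec5}. The appendix lists the required expansions, all of which can be checked by hand.

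\section{Elliptic genera and the $M_{23}$ forms}\label{sec2}

We write $q=e^{2\pi i\tau}$ and $\omega=e^{2\pi i/3}$. Set
\[
\vartheta:=\prod_{n\ge1}\frac{1-q^n}{1+q^n},\qquad \delta:=2E_2(2\tau)-E_2(\tau),
\]
and define
\begin{align*}
\theta(y)&:=(y^{1/2}-y^{-1/2})\prod_{n\ge1}\frac{(1-yq^n)(1-y^{-1}q^n)}{(1-q^n)^2},\\
\wp(y)&:=\frac1{12}+\frac y{(1-y)^2}+\sum_{m,k\ge1}m(y^m-2+y^{-m})q^{mk},\\
\Phi(y)&:=\vartheta^2\,\frac{1+y}{1-y}\prod_{n\ge1}\frac{(1+yq^n)(1+y^{-1}q^n)}{(1-yq^n)(1-y^{-1}q^n)}\\
&\phantom{:}=\frac{1+y}{1-y}+2\sum_{m,k\ge1}(-1)^k(y^m-y^{-m})q^{mk},\\
\Psi(y)&:=-2y\Phi'(y).
\end{align*}
Then $\phi_{-2,1}=\theta^2$ and $\phi_{0,1}=12\theta^2\wp$. The function $\Phi$ is a Jacobi elliptic function, of weight one for $\Gamma_0(2)$. It satisfies $\Phi(y^{-1})=\Phi(qy)=-\Phi(y)$ and $\Phi(-1)=0$. With $\varepsilon:=\wp(-1)=-\delta/6$ we have the classical identities
\begin{gather}
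\Phi(y)^2=4(\wp(y)-\varepsilon),\qquad \vartheta^8=48\varepsilon^2-\tfrac13E_4,\label{class1}\\
\wp(u)-\wp(v)=\frac{\theta(uv)\theta(v/u)}{\theta(u)^2\theta(v)^2},\qquad
\Phi(uv)\Phi(v/u)=\frac{\Phi(u)^2\Phi(v)^2-\vartheta^8}{\Phi(u)^2-\Phi(v)^2}.\label{class2}
\end{gather}

We normalize the genus and the moonshine functions to have weight two:
\[
\E_g(X):=\vartheta^4\sign_g(q,\mathcal LX),\qquad
F_g:=-\vartheta^4Z_g(\tau,\tfrac12)=4\big(T_g+\chi(g)\varepsilon\big).
\]
Thus $X$ realizes Mathieu moonshine when $\E_g(X)=F_g$ for all $g$. The form $F_g$ has rational coefficients and constant term $8-\chi(g)$. On $M_{23}$ it depends only on the order $N$ of $g$, and we also call it $F_N$.

Let $g$ have order $N$, and put $\zeta=e^{2\pi i/N}$, $\Phi_a=\Phi(\zeta^a)$ and $\Psi_a=\Psi(\zeta^a)$ for $a\not\equiv0\pmod N$. An isolated fixed point has \emph{type} $(a,b)$ if $g$ acts on its oriented tangent space as $\mathrm{diag}(\zeta^a,\zeta^b)$ acts on $\C^2$. The fixed point theorem \cite{AS,HS} reads
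\begin{equation}\label{fix}
\E_g(X)=\sum_{\text{points}}\Phi_a\Phi_b+\sum_{\text{surfaces }\Sigma}(\Sigma\cdot\Sigma)\Psi_{a}+\sign(X_0)\,\delta .
\end{equation}
In the second sum $\zeta^{\pm a}$ are the normal eigenvalues along $\Sigma$, and $X_0$ is the union of the components fixed pointwise by $g$.

A symplectic automorphism of a K3 surface of order $2\le N\le8$ has $24/i(N)$ fixed points. They have types $(t,-t)$, with $t$ equidistributed in $(\Z/N)^\times/\pm1$, and the genera are $F_g$ and $Z_g$ \cite{CH}. In particular, taking $N$ to be the subscript of $F$ in each case,
\begin{equation}\label{small}
\begin{gathered}
F_1=-16\delta,\qquad F_2=0,\qquad F_3=-6\Phi_1^2,\\
F_5=-2\Phi_1^2-2\Phi_2^2,\qquad F_7=-\Phi_1^2-\Phi_2^2-\Phi_3^2.
\end{gathered}
\end{equation}

The forms $\Phi_a$ and $\Psi_a$ are holomorphic, also at the cusps, and have weights one and two. A matrix in $\Gamma_0(2N)$ with lower right entry $d$ sends them to $\Phi_{ad}$ and $\Psi_{ad}$. For $N\ge3$ and $x\not\equiv0$, the sums
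\[
W_x:=\sum_{t\in(\Z/N)^\times/\pm1}\Phi_t\Phi_{xt},\qquad W_0:=\sum_{t\in(\Z/N)^\times/\pm1}\Psi_t
\]
therefore lie in $M_2(\Gamma_0(2N))$. We have $W_{-x}=-W_x$ for $x\not\equiv 0$, and $W_{1/x}=W_x$ for units $x$.

These forms are simplest at the cusp $0$. For $f$ of weight two put
\[
f^\flat(\tau):=(4N\tau)^{-2}f\Big(\!-\frac1{2N\tau}\Big),
\]
which is a constant multiple of the Fricke involution of level $2N$.

\begin{Lemma}\label{flat}
We have $\delta^\flat=-\frac18\delta(N\tau)$ and $(\Phi_a\Phi_b)^\flat=s_as_b$, where
\[
s_a:=\sum_{\substack{k,r\ge1\\ r\text{ odd}}}(1_{k\equiv a}-1_{k\equiv-a})q^{kr}.
\]
Moreover $\Psi_a^\flat=-\frac12\sum r(1_{k\equiv a}+1_{k\equiv-a})q^{kr}$, over the same range. The congruences are modulo $N$.
\end{Lemma}

\begin{proof}
Regard $\Phi$ as a function of $(\tau,z)$. Then
\[
\tau^{-1}\Phi(-1/\tau,z/\tau)=\sum_{j\in\Z}\frac{i}{\sin\pi(z+j\tau)},
\]
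because both sides have period $\tau$, change sign under $z\mapsto z+1$, and have the same poles and residues. For $0<\operatorname{Im}z<\operatorname{Im}\tau$ the right side is
\[
2\sum_{j\ge0}\ \sum_{r\ge1\text{ odd}}\big(e^{\pi ir(j\tau+z)}-e^{\pi ir((j+1)\tau-z)}\big).
\]
Replace $(\tau,z)$ by $(2N\tau,2a\tau)$, with $0<a<N$, in this formula and in its derivative in $z$. The statement for $\delta$ follows from the transformation law of $E_2$.
\end{proof}

The same law applied to \eqref{Qg} gives
\begin{equation}\label{Fflat}
F_N^\flat=\frac{2}{i(N)}\Big(E_2(2N\tau)-E_2(N\tau)+\frac1{\varphi(N)}\sum_{d\mid N}\mu(d)E_2(2d\tau)\Big)-\frac{(C_N|w_N)(2\tau)}N,
\end{equation}
where $w_N$ is the Fricke involution of level $N$. We can now extend \eqref{small} to the remaining elements of $M_{23}$.

\begin{Proposition}\label{ident}
Taking $N=11,14,23$ respectively, we have
\[
F_{11}=-2W_3,\qquad F_{14}=-(\Phi_2+\Phi_4+\Phi_8)^2,\qquad F_{23}=-W_5.
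\]
For $N=15$ put $A:=\Phi_1\Phi_4+\Phi_2\Phi_{12}+\Phi_8\Phi_3$. Then
\[
F_{15}=-W_3-A=-W_3-\tfrac14W_4-\tfrac12W_6=-W_3-W_6-\Phi_5^2+2\Psi_5.
\]
\end{Proposition}

\begin{proof}
Except for $A$, all the displayed terms are in $M_2(\Gamma_0(2N))$. By the valence formula, two such forms are equal if their images under $\flat$ agree through $q^{i(2N)/6}$. This exponent is $6,8,12,12$ for $N=11,14,15,23$. The expansions in the appendix give the required agreement.

Now let $A':=\Phi_2\Phi_8+\Phi_4\Phi_9+\Phi_1\Phi_6$. Then $A+A'=\frac12W_4+W_6$. The difference $A-A'$ has weight two on $\Gamma_0(30)$ with a quadratic character, so the same bound applies to it. The appendix shows that $A=A'$.
\end{proof}

For elements of odd order, the one-variable genus controls the two-variable genus.

\begin{Lemma}\label{twovar}
Let $g$ have odd order $N$ in a spin action on a closed $4$-manifold $X$. Suppose that $\E_g(X)=4(T+\chi\varepsilon)$, where $\chi\in\C$ and $T\in M_2(\Gamma_0(N))$. Then $Z_g(X)=\frac\chi{12}\phi_{0,1}+T\phi_{-2,1}$.
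\end{Lemma}

\begin{proof}
On a component $Y$ of the fixed set, write the equivariant Chern characters of $S^-$ and $S^+$ as $u+u^{-1}$ and $v+v^{-1}$. Here $u$ and $v$ are $N$th roots of unity times exponentials of Chern roots. The corresponding roots of the tangent bundle are $(uv)^{\pm1}$ and $(v/u)^{\pm1}$. By the fixed point theorem, $Y$ contributes to the index in \eqref{ZX} the integral of its Euler class times
\[
\frac{\theta(yu)\theta(y/u)\theta(yv)\theta(y/v)}{\theta(y)^4\,\theta(uv)\theta(v/u)}
=\frac{(\wp(y)-\wp(u))(\wp(y)-\wp(v))}{\wp(u)-\wp(v)}.
\]
As usual, the Euler class cancels the poles. It follows that
\[
Z_g(X)=\phi_{-2,1}\cdot\big(A_0\wp(y)^2+A_1\wp(y)+A_2\big).
\]
The $A_j$ come from expanding at $N$-torsion points rational functions of $\wp(u),\wp(v)$ which are homogeneous of degree $j-1$. So $A_j$ transforms with weight $2j-2$ under $\Gamma(N)$.

The genus $\E_g(X)$ is obtained in the same way from $\Phi(uv)\Phi(v/u)$. By \eqref{class1} and \eqref{class2},
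\[
\tfrac14\E_g(X)=\big(\tfrac1{48}E_4-2\varepsilon^2\big)A_0+\varepsilon A_1+A_2 .
\]
The hypothesis is thus an equation of degree at most two for $\varepsilon$, with coefficients of level $N$. Since $N$ is odd, $\Gamma(N)$ permutes the three distinct values of $\wp$ at half periods transitively. All three satisfy the equation, so its coefficients vanish. Hence $A_0=0$, $A_1=\chi$ and $A_2=T$.
\end{proof}

\section{A topological framework}\label{sec3}

We first close up local fixed point data, by the method of Conner and Floyd \cite{CF}.

\begin{Lemma}\label{fill}
Let $H$ be a group of odd squarefree order. Let $U$ be a finite disjoint union of $4$-balls and of disc bundles over $S^2$ with even Euler numbers. Suppose that $H$ permutes these pieces, that the stabilizers act linearly, and that the action on $\partial U$ is free. Let $\sigma\in16\Z$, and assume the following.
\begin{enumerate}
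\item[(a)] For each $h\in H$ of prime order $p$, the types of its isolated fixed points satisfy $\sum(ab)^{-1}\equiv0\pmod p$. Its fixed spheres have a common normal rotation angle, and their Euler numbers sum to zero.
\item[(b)] The class function equal to $\sigma$ at the identity, and to the constant term of the sum \eqref{fix} for $U$ elsewhere, is a virtual character.
\end{enumerate}
Then $U$ embeds equivariantly in a closed manifold $X$ of signature $\sigma$, with a spin action of $H$ which is free outside $U$.
\end{Lemma}

\begin{proof}
The manifold $U$ has a unique spin structure, and the action lifts because $|H|$ is odd. So $\partial U/H$ has a class in $\Omega_3^{\mathrm{Spin}}(BH)$. By the Atiyah--Hirzebruch spectral sequence this group is $H_3(H;\Z)$. It is detected by transfer to the Sylow subgroups $P\cong\Z/p$, and the transfer of our class is $[\partial U/P]$.

Remove tubular neighborhoods of the fixed components of $P$ from $U$. What remains is a free bordism, so $[\partial U/P]$ is the sum of the classes of the boundaries of these neighborhoods. There is an equivariant map of degree $ab$ from the $3$-sphere of type $(1,1)$ to that of type $(a,b)$. A point of type $(a,b)$ therefore contributes $(ab)^{-1}$ times a fixed class. Similarly, a circle bundle with Euler number $m$ maps with degree $m$ to the Hopf bundle. It therefore contributes $m$ times a class depending only on the rotation angle. By (a) the sum vanishes.

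We may now glue a free spin $H$-manifold to $U$ along $\partial U$ to get a closed manifold $X$. Its equivariant signature differs from the virtual character in (b) only at the identity. Hence $\sign(X)\equiv\sigma\pmod{|H|}$. By Rokhlin's theorem the congruence also holds modulo $16$, and so modulo $16|H|$. Adding copies of $H\times(\pm K3)$ makes the signature equal to $\sigma$.
\end{proof}

We call an action \emph{generically free} if it is free on a dense open set.

\begin{Lemma}\label{surgery}
Suppose that a finite group $G$ has a generically free spin action on a closed $4$-manifold of signature $-16k$, where $k\ge1$. Then for some $n$ it has a spin action on $kK3\,\#\,n(S^2\times S^2)$ with the same genera $\E_g(X)$ and $Z_g(X)$.
\end{Lemma}

\begin{proof}
We perform spin surgeries on spheres whose translates under $G$ are disjoint. The spin structure is extended over one of the inserted pieces and transported to the others by $G$, so the result has a spin action. The signature and the fixed point data are unchanged, and hence so are the genera.

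Surgeries on $0$-spheres make the manifold connected. The points with nontrivial stabilizer form a set of codimension at least two. By general position, we can thus represent generators of the fundamental group by embedded circles with disjoint translates. Each circle has a framing compatible with the spin structure. Surgery on these circles gives a simply connected spin manifold.

After we add enough free orbits of $S^2\times S^2$, its intersection form is that of $kK3\,\#\,n(S^2\times S^2)$ for some $n$, by the classification of indefinite even unimodular forms. Wall \cite{Wall} proved that simply connected closed $4$-manifolds with isomorphic forms become diffeomorphic after sufficiently many connected sums with $S^2\times S^2$. We make these sums along free orbits as well.
\end{proof}

Let $\G(H)$ be the set of class functions $g\mapsto\E_g(X)$ of closed $4$-manifolds with an action of $H$. Disjoint union and reversal of orientation make it an additive group. These groups are preserved by restriction, and also by induction, via $X\mapsto G\times_HX$. In particular $\G(H)$ is closed under multiplication by permutation characters.

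A group is \emph{$p$-quasi-elementary} if it has the form $C\rtimes P$, with $P$ a $p$-group and $C$ cyclic of order prime to $p$. Solomon's induction theorem \cite[Theorem 8.10]{Isaacs} provides relations
\begin{equation}\label{solomon}
m\cdot1_G=\sum_Ha_H\Ind_H^G1_H,\qquad a_H\in\Z,
\end{equation}
of two kinds. One may take $m=1$, with each $H$ quasi-elementary for some prime. Alternatively, for a given $p$, one may take $m$ prime to $p$, with each $H$ being $p$-quasi-elementary. For $G\le M_{23}$, multiplying by the class function $F\colon g\mapsto F_g$ gives $mF=\sum a_H\Ind_H^G(F|_H)$.

We use the following facts from \cite{ATLAS}. The group $M_{23}$ has order $2^7\cdot3^2\cdot5\cdot7\cdot11\cdot23$, and its elements have orders $1,\dots,8,11,14,15,23$. For each prime $\ell$ dividing the order, it has one class of subgroups of order $\ell$. Their normalizers $B_\ell$ satisfy $|B_2|=2688$, $|B_3|=360$ and
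\begin{gather*}
B_5=\langle g,s\mid g^{15}=s^4=1,\ sgs^{-1}=g^2\rangle,\\
B_7=\Z/2\times(7{:}3),\qquad B_{11}=11{:}5,\qquad B_{23}=23{:}11.
\end{gather*}
We call $H\le M_{23}$ a \emph{K3 group} if it has a faithful symplectic action on a K3 surface. Such an action is spin and generically free, and it has the genera $F_g$ and $Z_g$.

\begin{Lemma}\label{groups}
A quasi-elementary subgroup $H$ of $M_{23}$ is a K3 group, or else, for some $\ell\in\{5,7,11,23\}$, it has order divisible by $\ell$ and is conjugate to a subgroup of $B_\ell$.
\end{Lemma}

\begin{proof}
Write $H=C\rtimes P$. If a prime $\ell\ge5$ divides $|C|$, then $H$ normalizes a subgroup of order $\ell$. Otherwise $|C|\in\{1,2,3,4,6,8\}$, so $\mathrm{Aut}(C)$ is a $2$-group, and $H=C\times P$ if $p$ is odd. This settles the case $p\ge5$, $P\neq1$. In the remaining cases $H$ is a $2$-group, a $3$-group, or an extension of $\Z/3$ by a $2$-group. (Here we use that $9\nmid|B_2|$.)

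Mukai's list \cite{Mukai} of K3 groups includes a group of order $384$, the group $A_6$, and the group $(S_4\times S_4)\cap A_8$. The first two contain Sylow $2$- and $3$-subgroups of $M_{23}$. The third contains an extension of $\Z/3$ by a group of order $8$, which is the order of a Sylow $2$-subgroup of $B_3$. The lemma follows from Sylow's theorem.
\end{proof}

\section{Construction of the manifolds}\label{sec4}

We write $B(a,b)$ for a $4$-ball with a linear action of a cyclic group, whose chosen generator has type $(a,b)$ at the center.

\begin{Proposition}\label{odd}
Each of the groups $B_{11}$, $B_{23}$ and $\Z/15$ has a generically free spin action on a closed $4$-manifold $X$ with $\E_g(X)=F_g$ and $Z_g(X)=Z_g$ for all $g$.
\end{Proposition}

\begin{proof}
We apply Lemma \ref{fill} with $\sigma=-16$, choosing $U$ so that its sums \eqref{fix} are the $F_g$. Condition (b) then holds with the virtual character $8-\chi$. By Galois conjugation it suffices to check one generator of each cyclic subgroup. The statement about $Z_g(X)$ will follow from Lemma \ref{twovar}.

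For $H=B_{11}$, take two copies of each of
\[
H\times_{\Z/11}B(1,-3),\qquad H\times_{\Z/5}B(1,-1),\qquad H\times_{\Z/5}B(2,-2).
\]
An element of order $11$ has two fixed points of type $(t,-3t)$ for each nonzero square $t$. The squares represent $(\Z/11)^\times/\pm1$, so the sum is $-2W_3=F_{11}$. A generator of $\Z/5$ fixes one point in each of the last four orbits, which gives $F_5$. Condition (a) holds because $\sum t^{-2}\equiv0\pmod{11}$ and $1+4^{-1}\equiv0\pmod5$.

For $H=B_{23}$, take $H\times_{\Z/23}B(1,-5)$, together with two copies of $H\times_{\Z/11}B(t,-3t)$ for each nonzero square $t$ modulo $11$. The sums are $-W_5=F_{23}$ and $F_{11}$, and (a) holds in the same way.

Finally let $H=\langle g\rangle\cong\Z/15$. On the line bundle $\mathcal O(m)$ over $\C P^1$, let $g$ multiply the standard fiber and base coordinates by $\zeta^a$ and $\zeta^b$. The two fixed points have types $(a,b)$ and $(a-mb,-b)$. Take the three disc bundles with
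\[
(a,b,m)=(13,3,2),\quad(1,3,4),\quad(13,9,-6),
\]
together with $B(1,4)$. The action on the boundary is free. The fixed points of $g$ have types
\[
(1,4),\ (13,3),\ (7,12),\ (1,3),\ (4,12),\ (13,9),\ (7,6),
\]
and they contribute $A+W_3$. Reverse the orientation of these four pieces, and add
\[
H\times_{\langle g^3\rangle}B(1,-1),\qquad H\times_{\langle g^5\rangle}B(1,-1).
\]
The sum for $g$ is now $F_{15}$.

For $g^3$ we reduce the seven types modulo $5$ and reverse their orientations. This gives $(1,1)$, twice $(2,-2)$, and two pairs of opposite types. Together with the three new points of type $(1,-1)$, these are the data for $F_5$ up to pairs of opposite types. Such pairs affect neither \eqref{fix} nor (a).

The element $g^5$ has six isolated fixed points, all of type $(1,-1)$. It also fixes the three zero sections, which have the same rotation angle and total Euler number zero. So its sum is $F_3$, and (a) holds for it too.
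\end{proof}

For the two remaining normalizers we use actions which are not generically free.

\begin{Proposition}\label{even}
The restriction of $F$ to $B_7$ lies in $\G(B_7)$. An odd multiple of its restriction to $B_5$ lies in $\G(B_5)$.
\end{Proposition}

\begin{proof}
We begin with $B_7$, using the notation for $N=7$. By \eqref{small} and Proposition \ref{ident}, we have $F_7=-W_1$ and $F_{14}=-W_1-2W_2$.

Let $B_7$ act on the Klein quartic $K$ through its quotient $7{:}3$. A suitable element of order $7$ has three fixed points, with rotation numbers $1,2,4$. An element of order $3$ has two, with rotation numbers $1,2$. Put
\[
X_1=-(K\times K),\qquad X_2=B_7\times_{\Z/6}K3.
\]
Next apply Lemma \ref{fill} to the group $7{:}3$, with $U=(7{:}3)\times_{\Z/7}B(1,2)$ and $\sigma=48$. Condition (a) is immediate. The constant term of $W_2$ is $-1$. So the function in (b) is the sum of the two irreducible characters of degree three and twice the regular character. Let $X_3$ be induced to $B_7$ from the resulting manifold. The three genera are as follows.
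\[
\begin{array}{c|cccccc}
\text{order}&1&2&3&6&7&14\\ \hline
X_1&0&0&0&0&-W_1-2W_2&F_{14}\\
X_2&-112\delta&0&F_3&F_6&0&0\\
X_3&96\delta&0&0&0&2W_2&0
\end{array}
\]
Their sum is $F$.

We turn to $B_5=\langle g,s\rangle$, using the notation for $N=15$. We first find a $B_5$-manifold $Y$ with $\E_g(Y)=225F_{15}$. Let $\Sigma_a$ be the Fermat curve of degree $15$, on which $g$ multiplies one coordinate by $\zeta^a$. For $a\not\equiv0$ there are $15$ fixed points, each with rotation number $a$. Thus $B_5\times_{\langle g\rangle}(\Sigma_1\times\Sigma_b)$ has genus $225W_b$ at $g$.

Let $B_5$ act on $\C P^2$ through its quotient $S_3$, by permuting coordinates. The genus at $g$ is $-3\Phi_5^2$. Now let $\langle g,s^2\rangle$ act on $\C P^2$ through its quotient $\Z/3$, generated by $\mathrm{diag}(1,1,\omega)$, and induce to $B_5$. The genus at $g$ is $2\Psi_5+2\Phi_5^2$. By the last identity of Proposition \ref{ident}, we can take $Y$ to be a disjoint union of copies of these manifolds and their opposites.

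The subgroups $\langle g^3,s\rangle$ and $\langle g^5,s\rangle$ are K3 groups. Indeed, the first embeds in Mukai's group $S_5$, and the second is covered by Lemma \ref{groups}. Let $\pi_3$ and $\pi_5$ be the permutation characters on their cosets, so that $\pi_3F$ and $\pi_5F$ lie in $\G(B_5)$. The virtual permutation character
\[
\rho=(1-\pi_5)(5-\pi_5)(3-\pi_3)
\]
equals $15$ on the elements of order $15$ and vanishes elsewhere. Therefore $225\rho F=\rho\,\E(Y)$ lies in $\G(B_5)$. So does $(\rho-15)F$, since $\rho-15$ is a polynomial in $\pi_3,\pi_5$ without constant term. We conclude that $15^3F\in\G(B_5)$.
\end{proof}

The next proposition gives the restrictions in Theorems \ref{thm1} and \ref{thm2}.

\begin{Proposition}\label{obstruct}
Suppose that an action of $G\le M_{24}$ on $X$ realizes Mathieu moonshine.
\begin{enumerate}
\item $G$ has no element of cycle shape $3^8$.
\item If $G\le M_{23}$ and $X$ is connected, then $G$ does not contain $B_5$.
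\item If in addition the action is spin, then $G$ contains neither $\Z/3\times D_{10}$ nor $\Z/14$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) By \eqref{fix}, the genus of an element of order $3$ is a linear combination of
\begin{align*}
\Phi(\omega)^2&=-\tfrac13+4q-20q^2+52q^3+\cdots,\\
\Psi(\omega)&=\tfrac43-4q-4q^2+20q^3+\cdots,\\
\delta&=1+24q+24q^2+96q^3+\cdots.
\end{align*}
The coefficients of all three satisfy $a_3=24a_0+5a_1-2a_2$. For cycle shape $3^8$ we have
\[
F_g=8\eta(\tau)^6/\eta(3\tau)^2=8(1-6q+9q^2+12q^3+\cdots),
\]
which violates this relation.

(2) The action is faithful, as the constant terms $8-\chi(g)$ show. Since $X$ is connected, the stabilizer of a point acts faithfully on its tangent space.

Let $g$ have order $15$, and sum \eqref{fix} over $g^t$ for $t\in\{1,2,4,8\}$. A fixed surface contributes a multiple of $W_0$. A point of type $(a,b)$ with $a$ a unit contributes $W_{b/a}$. A point with eigenvalues of orders $3$ and $5$ contributes zero, since $t\mapsto4t$ changes the sign of its term. This expresses $4F_{15}$ in terms of $W_0,\dots,W_6$, which are linearly independent by the appendix. By Proposition \ref{ident}, the coefficient of $W_4$ must be $-1$.

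Hence the set $\mathcal S$ of fixed points with $b\equiv\pm4a$ has odd cardinality. At such a point the eigenvalues are either $\zeta^{\pm1},\zeta^{\pm4}$ or $\zeta^{\pm2},\zeta^{\pm8}$. An element conjugating $g$ to $g^2$ would exchange these two kinds of points, and $|\mathcal S|$ would be even.

(3) A rotation with eigenvalues $1,1,-1,-1$ lifts to an element of order four in $\mathrm{Spin}(4)$. So each involution in $G$ acts as $-1$ on the tangent space at each of its fixed points.

Suppose that $g$ has order $15$ and that an involution $\iota$ conjugates it to $g^4$. Since $|\mathcal S|$ is odd, $\iota$ fixes a point of $\mathcal S$. There it exchanges the two rotation planes of $g$, so it does not act as $-1$. This excludes $\Z/3\times D_{10}$.

Now suppose that $g$ has order $14$. Let $\mathcal S'$ be the set of isolated fixed points of $g^2$ whose types satisfy $b\not\equiv\pm a\pmod7$. For $N=7$ the forms $W_0,W_1,W_2$ are independent and $F_7=-W_1$. Summing \eqref{fix} over Galois conjugates as before, we find that $|\mathcal S'|$ is even.

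The fixed points of $g$ are isolated and have $a,b$ odd, because $g^7$ acts there as $-1$. Those with $a$ or $b$ equal to $7$ contribute zero. For $N=14$, the others contribute $\pm W_1$ or $\pm W_3$ to the sum $3F_{14}$. The points contributing $\pm W_3$ are exactly the points of $\mathcal S'$ fixed by $g^7$. The series $W_1^\flat$, $W_3^\flat$ and $F_{14}^\flat$ begin with $q^2$, $q^4$ and $-q^4$, so the coefficient of $W_3$ is $-3$. Thus the involution $g^7$ has an odd number of fixed points on a set of even cardinality, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix a prime $p$, and let $H\le M_{23}$ be $p$-quasi-elementary. We claim that $m(F|_H)\in\G(H)$ for some $m$ prime to $p$. By Lemma \ref{groups} and Propositions \ref{odd} and \ref{even}, we need only consider odd $p$ and subgroups $H\le B_5$ of order divisible by $5$. The Sylow subgroups of odd order in $B_5$ are normal. So $H$ is cyclic, of order $5$ or $15$, and Proposition \ref{odd} applies.

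By \eqref{solomon}, some multiple of $F$ prime to $p$ lies in $\G(M_{23})$. Since $p$ is arbitrary, $F\in\G(M_{23})$. The other two assertions follow from parts (2) and (1) of Proposition \ref{obstruct}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Proposition \ref{obstruct} shows that (1) implies (2). Assume (2), and let $H\le G$ be quasi-elementary. If $H\le B_7$ has order divisible by $7$, then $H\le7{:}3$, which embeds in Mukai's group $\mathrm{PSL}_2(7)$. If $H\le B_5$ has order divisible by $5$, then either $H\cong\Z/15$ or $H$ embeds in $S_5$.

By Lemma \ref{groups} and Proposition \ref{odd}, each such $H$, and every other quasi-elementary subgroup of $G$, has a generically free spin action on a manifold $X_H$ with the genera $F_g$ and $Z_g$. Choose a relation \eqref{solomon} with $m=1$, and form
\[
\coprod_H a_H\,(G\times_HX_H),
\]
where a negative multiplicity means that the orientation is reversed. This manifold has the genera $F_g$ and $Z_g$ for all $g\in G$. In particular its signature is $-16$. Lemma \ref{surgery} completes the proof.
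\end{proof}

\section{Arithmetic connections}\label{sec5}

Let $N$ be an odd prime, and let $\mathcal W\subset M_2(\Gamma_0(2N))$ be spanned by $\delta$, $W_0$ and the $W_x$. The forms $\delta,W_0,W_1$ are combinations of the $E_2(d\tau)$ with $d\mid2N$. Their images under $\flat$ vanish to orders $0,1,2$. They therefore span the Eisenstein subspace, which has dimension three. For a newform $f$ of level $N$, let $O_f$ be the span of $f(\tau)$ and $f(2\tau)$. This is the $f$-isotypic part of $S_2(\Gamma_0(2N))$.

\begin{Proposition}\label{Lvalue}
If $L(f,1)\neq0$, then $O_f\subset\mathcal W$. If $L(f,1)=0$, then the projection of $\mathcal W$ to $O_f$ is zero.
\end{Proposition}

\begin{proof}
We interpret the coefficients of $W_x^\flat$ as intersection numbers. Let $\Delta_n$ be the set of integer matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant $n$ with $a$ odd, $b$ even, $N\mid c$ and $N\nmid d$. Then $\Gamma=\Delta_1$ is a group, and $\tau\mapsto\tau/2$ identifies its compact modular curve $Y$ with $X_0(2N)$. The set $\Delta_n$ defines a Hecke correspondence $\T_n$. For $N\nmid n$ it is the usual one, with $\T_2=U_2$. For primes $p\nmid2N$ we have
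\begin{equation}\label{hecke}
\T_p\T_n=\T_n\T_p=\T_{pn}+p\,\T_{n/p}.
\end{equation}

For $x\in(\Z/N)^\times$ put
\[
M_n(x):=\left\{\begin{pmatrix}r&-s\\ l&k\end{pmatrix}:\ kr+ls=n,\ \ r,s\text{ odd},\ \ l\equiv xk\not\equiv0\pmod N\right\}.
\]
Choose $\gamma_x\in M_1(x)$. Then $M_n(x)=\Delta_n\gamma_x$. The four cusps of $Y$ are distinguished by whether the numerator is even and whether the denominator is divisible by $N$. So the geodesic $\gamma_x\{0,\infty\}$ projects to a loop $c_x$ based at the cusp $1$.

The loops $c_x$ generate $H_1(Y)$. To see this, consider the Farey edges whose endpoints both have odd numerator. Each Farey triangle has exactly one vertex with even numerator, so the complement of the image of these edges in $Y$ consists of two open discs. The image itself consists of the $c_x$ and a single edge from $1$ to $\infty$.

Let $Y^\circ$ be the complement of the cusps, and push the $c_x$ slightly off the cusp $1$. For $c\in H_1(Y^\circ,\C)$, let $I(c)$ be its intersection number with the image of $\{0,\infty\}$, and put
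\[
\Theta(c):=\sum_{n\ge1}I(\T_nc)q^n .
\]
A matrix in $M_n(x)$ gives a geodesic from $-s/k$ to $r/l$, both of which are equivalent to the cusp $1$. It crosses $\{0,\infty\}$ exactly when $kr>0$ and $ls>0$. If we normalize the sign of the matrix so that $k,r>0$, then the sign of $l$ gives the direction of the crossing. Lemma \ref{flat} now shows that $\Theta(c_x)=W_x^\flat$, for a suitable choice of the sign of $I$.

Fix a prime $p\nmid 2N$. Under $\T_p$, the space $H_1(Y^\circ,\C)$ splits into an Eisenstein part with eigenvalue $1+p$ and a cuspidal part $V\cong H_1(Y,\C)$. By \eqref{hecke}, $\Theta$ commutes with all Hecke operators at primes not dividing $2N$. Since the $c_x$ generate $H_1(Y)$, the space $\Theta(V)$ is the cuspidal part of $\mathcal W^\flat$. In particular $\Theta$ maps the $f$-isotypic part $V_f$ into $O_f$. As $\flat$ preserves $O_f$, it remains to determine $\Theta(V_f)$.

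Poincar\'e duality identifies $V_f$ with the space of differentials $O_f\oplus\overline{O_f}$. Under this identification $I$ becomes integration from $0$ to $\infty$. Put $\lambda=\int_0^{i\infty}f(\tau)\,d\tau$, which is a nonzero constant times $L(f,1)$. The integrals of $f(\tau)$ and $f(2\tau)$ are $\lambda$ and $\lambda/2$. If $\lambda=0$, then $I$ vanishes on $V_f$. All the $\T_n$ preserve $V_f$, so $\Theta(V_f)=0$.

Suppose that $\lambda\ne0$. Duality replaces $U_2$ by its conjugate under the Fricke involution. That involution preserves $O_f$ and reverses $\{0,\infty\}$. So the first two coefficients of $\Theta$ are independent on $V_f$ provided that $h\mapsto\int h$ and $h\mapsto\int h|U_2$ are independent on $O_f$. We have $f|U_2=a_2f(\tau)-2f(2\tau)$ and $f(2\tau)|U_2=f(\tau)$. The relevant determinant is
\[
\det\begin{pmatrix}\lambda&\lambda/2\\ (a_2-1)\lambda&\lambda\end{pmatrix}=\tfrac12\lambda^2(3-a_2),
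\]
which is nonzero because $|a_2|\le2\sqrt2$. Hence $\Theta(V_f)=O_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Put $F=-\vartheta^4Z(\tau,\frac12)=4(T+\chi\varepsilon)$. This is a form in $M_2(\Gamma_0(2N))$ with rational coefficients and cuspidal part $-4C$. By Proposition \ref{Lvalue}, statement (3) is equivalent to $F\in\mathcal W$.

Clearly (2) implies (1). If (1) holds, then averaging \eqref{fix} over the powers of $g$ shows that $F\in\mathcal W$.

Conversely, suppose that $F\in\mathcal W$. Formula \eqref{Fflat} applies with $C$ in place of $C_N$, and it gives $F^\flat=O(q^2)$. So $\delta$ and $W_0$ do not occur, and $F=\sum_{x\neq0}r_xW_x$ with rational $r_x$. Choose $k\ge1$ so that $k\chi\in\Z$ and every $kr_x$ lies in $N\Z$. Let $U$ consist of $kr_x$ copies of $B(t,xt)$ for each $x$ and each $t\in(\Z/N)^\times/\pm1$.

We apply Lemma \ref{fill} with $\sigma=-16k$. Condition (a) holds since the multiplicities are divisible by $N$. Condition (b) holds since $k(8-\chi)+16k=Nk\chi$. Lemmas \ref{surgery} and \ref{twovar} then give (2).
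\end{proof}

\begin{remark}
The trace functions of the $\Z/N$-modules in \cite[Theorem 2]{Ben} are rational multiples of forms $Q$ as in Theorem \ref{thm3}. They involve the choice of a cusp form, which is constrained there only by a congruence. Theorem \ref{thm3} determines which members of this family come from $4$-manifolds up to a multiple. We have not determined the least multiple $k$ in general. For the forms of Mathieu moonshine, Theorem \ref{thm2} shows that it is $1$.
\end{remark}

\appendix
\section{Cusp forms and expansions}

The cusp forms in \eqref{Qg} are as follows (see \cite[\S4 and Appendix A]{Ben}, or \cite[Table 1]{PZ}):
\begin{align*}
C_{11}&=\tfrac{22}5\,\eta(\tau)^2\eta(11\tau)^2=\tfrac{22}{5}(q-2q^2-q^3+\cdots),\\
C_{14}&=\tfrac{14}3\,\eta(\tau)\eta(2\tau)\eta(7\tau)\eta(14\tau)=\tfrac{14}3(q-q^2-2q^3+q^4+\cdots),\\
C_{15}&=\tfrac{15}4\,\eta(\tau)\eta(3\tau)\eta(5\tau)\eta(15\tau)=\tfrac{15}4(q-q^2-q^3-q^4+q^5+q^6+\cdots),\\
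C_{23}&=\tfrac{23}{11}(q+3q^2-7q^3-4q^4+6q^5+q^6+\cdots).
\end{align*}
In each case $X_0(N)/w_N$ has genus zero, so $C_N|w_N=-C_N$. Formula \eqref{Fflat} gives
\begin{align*}
F_{11}^\flat&=-2q^4-2q^6+O(q^7),\\
F_{14}^\flat&=-q^4-2q^6-q^8+O(q^9),\\
F_{15}^\flat&=-q^4-q^6-2q^8-q^{10}-2q^{12}+O(q^{13}),\\
F_{23}^\flat&=-q^6-q^8-q^{12}+O(q^{13}).
\end{align*}
The remaining expansions come from Lemma \ref{flat}. We abbreviate
\[
[k,l]:=\frac{q^{k+l}}{(1-q^{2k})(1-q^{2l})}.
\]

For $N=7$, the series $W_0^\flat,W_1^\flat,W_2^\flat$ vanish to orders $1,2,3$.

For $N=11$, modulo $q^7$,
\[
W_3^\flat\equiv[1,3]-[3,2]+[4,1]\equiv q^4+q^6.
\]

For $N=14$ we have $s_2+s_4+s_8=q^2+q^4+O(q^8)$. The series $W_1^\flat$ and $W_3^\flat$ begin with $q^2$ and $q^4$.

For $N=23$, modulo $q^{13}$,
\[
W_5^\flat\equiv[1,5]+[2,10]-[3,8]-[4,3]+[5,2]-[9,1]\equiv q^6+q^8+q^{12}.
\]

For $N=15$, modulo $q^{13}$,
\begin{align*}
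W_3^\flat&\equiv[1,3]+[2,6]-[2,9]-[4,3]\\
&\equiv q^4+q^6-q^7+2q^8+2q^{10}-q^{11}+3q^{12},\\
\tfrac12W_4^\flat&\equiv[1,4]-[1,11]+[2,8]-[2,7]\equiv q^5+q^7+q^{10}+q^{11}-q^{12},\\
W_6^\flat&\equiv[1,6]-[1,9]-[2,3]-[4,6]-[7,3]+[8,3]\\
&\equiv-q^5+q^7-3q^{10}+q^{11}-q^{12},\\
A^\flat&\equiv[1,4]-[1,11]-[2,3]-[7,3]+[8,3]\equiv q^7-q^{10}+q^{11}-q^{12},\\
(A')^\flat&\equiv[2,8]-[2,7]-[4,6]+[1,6]-[1,9]\equiv q^7-q^{10}+q^{11}-q^{12},\\
(\Phi_5^2)^\flat&\equiv q^{10},\qquad 2\Psi_5^\flat\equiv-q^5-q^{10}.
\end{align*}
Finally, for $N=15$ the images under $\flat$ of
\[
W_0,\quad W_1,\quad W_2,\quad W_3,\quad W_6,\quad W_5,\quad W_4+2W_6
\]
vanish to orders $1,2,\dots,7$. Hence $W_0,\dots,W_6$ are linearly independent.

\end{document}
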